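\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Global Inverse Spectral Analysis of Radial Dirac Operators\\ from Two Angular Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global uniqueness theorems, without norming constants, for singular radial AKNS operators. For any two effective angular momenta of opposite parity, the two spectra and one further eigenvalue determine almost every potential among all square-integrable potentials. For the Dirac operator on a ball, the energy levels belonging to two values of the total angular momentum determine almost every spherically symmetric potential, including its electrostatic part. One value is not enough.
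\end{abstract}

\section{Introduction}

A spherically symmetric Schr\"odinger or Dirac operator on a ball splits into singular operators on an interval, indexed by the angular momentum. In the Schr\"odinger case, one spectrum and its norming constants determine the potential, but the spectrum alone does not \cite{PT,GR,Ca}. Since norming constants are not energy levels, one would like to replace them by the spectrum of a second angular momentum. Carlson and Shubin \cite{CS} proved that the resulting isospectral sets are locally finite-dimensional when the angular momenta differ by an odd number. Rundell and Sacks \cite{RS} conjectured uniqueness, and Gobin, Gr\'ebert, Helffer and Nicoleau \cite{GGHN1} studied this conjecture near the zero potential.

\medskip\noindent
This paper concerns the Dirac case. For $\kappa\in\Z$ and real functions $\phi,p,q\in L^2(0,1)$, we write $V=(p,q)$ and
\begin{equation}\label{eq:H}
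H_\kappa(\phi,V)Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z'
+\begin{pmatrix}\phi-q&p-\kappa/x\\ p-\kappa/x&\phi+q\end{pmatrix}Z,\qquad 0<x<1 .
\end{equation}
Here $\phi$ is the electrostatic potential, and $\phi=0$ gives the singular AKNS operator. We fix $\theta\in\R$ and impose
\[
Z_1(1)\sin\theta+Z_2(1)\cos\theta=0,
\]
together with $Z_2(0)=0$ when $\kappa=0$. The Zig--Zag condition is $\theta=0$ and the MIT bag condition is $\theta=\pm\pi/4$. The spectrum $\sigma_\kappa(\phi,V)$ is real, discrete and simple. The \emph{parity} of $\kappa$ is
\[
\varepsilon_\kappa=(-1)^\kappa\quad(\kappa\ge0),\qquad \varepsilon_\kappa=(-1)^{\kappa+1}\quad(\kappa<0).
\]
Thus nonnegative integers with odd difference have opposite parity, and so do $\kappa$ and $-\kappa$ for $\kappa\ne0$.

\medskip\noindent
For $\phi=0$, Serier \cite{Se} recovered $V$ from one spectrum and its norming constants. Albeverio, Hryniv and Mykytyuk \cite{AHM} treated two spectra with the same $\kappa$ and different boundary conditions. The question whether two values of $\kappa$ determine $V$ was raised by Gobin, Gr\'ebert, Helffer and Nicoleau in \cite{GGHN2}. Their theorem asserts local uniqueness near $V=0$ for $\theta=0$ and the pairs $(0,1)$, $(1,2)$, $(0,3)$, the last case resting on a numerical computation. In \cite{GGHN3} they treat the pair $(0,1)$ with the MIT bag condition, again near $V=0$. Large potentials, general pairs and an unknown $\phi$ are not covered by these works, and we do not use their uniqueness results.

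\medskip\noindent
Our theorems hold outside a small set of potentials. We call a subset of a separable real Hilbert space $X$ \emph{negligible} if it is covered by the critical values of countably many smooth Fredholm maps from separable Hilbert manifolds into $X$. Such a set is null for every nondegenerate Gaussian measure on $X$. It is also meagre in every Fr\'echet space that is continuously and densely embedded in $X$ (Lemma~\ref{lem:negl}). The theorems therefore apply to generic $L^2$ potentials, to generic smooth potentials and to generic entire potentials. The competing potential is always an arbitrary element of $L^2$.

\begin{thm}[Two spectra and one eigenvalue]\label{thm:main}
Let $\kappa_1,\kappa_2\in\Z$ have opposite parity, and fix $\theta\in\R$ and $\phi\in L^2(0,1)$. There is a negligible set $\mathcal N\subset L^2(0,1)^2$ with the following property. Let $V\notin\mathcal N$ and $\widetilde V\in L^2(0,1)^2$ satisfy
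\[
\sigma_{\kappa_1}(\phi,\widetilde V)=\sigma_{\kappa_1}(\phi,V),\qquad
\sigma_{\kappa_2}(\phi,\widetilde V)=\sigma_{\kappa_2}(\phi,V).
\]
If $\sigma_\kappa(\phi,V)$ and $\sigma_{\kappa'}(\phi,\widetilde V)$ have one point in common, for some $\kappa,\kappa'\in\Z\setminus\{\kappa_1,\kappa_2\}$, then $\widetilde V=V$.
\end{thm}

\noindent
The additional eigenvalue can be chosen freely, and its quantum numbers need not be known. For example, the spectra for $\kappa=0$ and $\kappa=1$ and any one eigenvalue for $\kappa=2$ determine almost every AKNS potential.

\medskip\noindent
In dimension three, the states of total angular momentum $j=k-\frac12$ correspond to $\kappa=\pm k$ (see Appendix~\ref{app:phys}). Our second result recovers the three functions $\phi,p,q$ together.

\begin{thm}[Two total angular momenta]\label{thm:electro}
Let $1\le k<l$ be integers and $\theta\in\R$. There is a negligible set $\mathcal N\subset L^2(0,1)^3$ such that every $(\phi,V)\notin\mathcal N$ satisfies the following.
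\begin{enumerate}[(i)]
\item If $(\widetilde\phi,\widetilde V)\in L^2(0,1)^3$ and $\sigma_\kappa(\widetilde\phi,\widetilde V)=\sigma_\kappa(\phi,V)$ for $\kappa=\pm k,\pm l$, then $(\widetilde\phi,\widetilde V)=(\phi,V)$.
\item An infinite-dimensional family of potentials has the same spectra as $(\phi,V)$ for $\kappa=\pm k$.
\end{enumerate}
\end{thm}

\noindent
For fixed $\phi$, let $\mathcal S:L^2(0,1)^2\to\ell^2(\Z)\times\ell^2(\Z)$ be the spectral map, which sends $V$ to its renormalized eigenvalues for $\kappa_1$ and $\kappa_2$; see \eqref{eq:S}.

\begin{thm}[The differential of the spectral map]\label{thm:diff}
If $\kappa_1$ and $\kappa_2$ have opposite parity, then $\mathcal S$ is a real-analytic Fredholm map of index zero. Its differential is invertible outside a closed negligible set.
\end{thm}

\noindent
So the eigenvalues of the two spectra are independent local coordinates near almost every potential. If one of them is discarded, the others leave a curve of solutions. In this sense Theorem~\ref{thm:main} uses at most one number more than necessary. We do not decide whether this number can be dispensed with. The exceptional set cannot be removed in general (Remark~\ref{rem:exc}).

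\medskip\noindent
Here is the idea of the proofs. A failure of Theorem~\ref{thm:main} or~\ref{thm:diff} produces an analytic identity on an open set of potentials. A change of potential acts in the same way for all $\kappa$, and we extend the identity to perturbations acting on a single $\kappa$. Narrow bumps of small $L^1$ norm act as transfer matrices. Their commutators rotate the term $\kappa/x$, and averages of these rotations give perturbations proportional to $\kappa$. A second use of commutators then separates the values of $\kappa$. The description of narrow bumps by transfer matrices goes back to \v Seba \cite{Seba} (see also \cite{Tu}). The commutator computation is the one used by Li and Khaneja \cite{LK} to control ensembles of spins.

\medskip\noindent
Sections~\ref{sec:direct} and~\ref{sec:fred} contain the direct theory and the Fredholm property. The extension principle is proved in Section~\ref{sec:ext}. Theorems~\ref{thm:diff}, \ref{thm:main} and~\ref{thm:electro} are proved in Sections~\ref{sec:ker}, \ref{sec:global} and~\ref{sec:el}.

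\section{Eigenvalue analysis for integrable potentials}\label{sec:direct}

From now on $L^r=L^r((0,1);\C)$, regarded as a real Banach space, and $\ell^2=\ell^2(\Z;\R)$. Integrals without limits are over $(0,1)$.

\subsection{The complex form of the equation}

Put $\Phi(x)=\int_0^x\phi$ and $z=e^{i\Phi}(Z_1-iZ_2)$. The eigenvalue problem for \eqref{eq:H} becomes
\begin{equation}\label{eq:z}
z'=i\lambda z+A\bar z,\qquad z(1)\in e^{i\alpha}\R,
\end{equation}
with $A=A_\kappa$, where
\begin{equation}\label{eq:A}
A_\kappa=\kappa W+v,\qquad W=\frac{e^{2i\Phi}}{x},\qquad v=e^{2i\Phi}(-p+iq),\qquad \alpha=\theta+\Phi(1).
\end{equation}
By Hardy's inequality, $w=W-1/x$ belongs to $L^2$ and depends analytically on $\phi$. The change of variables $(\phi,V)\mapsto(\phi,v)$ is an analytic diffeomorphism, and we use $v$ in place of $V$.

We study \eqref{eq:z} for all coefficients $A=\kappa/x+u$ with $u\in L^1$. For $\kappa\ge0$ the \emph{regular solution} is $z=x^\kappa y$, where
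\begin{equation}\label{eq:volt}
y(x)=1+\int_0^x\bigl(\Re+\,i(t/x)^{2\kappa}\Im\bigr)\bigl(i\lambda y(t)+u(t)\bar y(t)\bigr)\,dt .
\end{equation}
It depends analytically on $(\lambda,u)$ and does not vanish on $(0,1]$. Multiplication of $z$ by $i$ changes $(A,\alpha)$ into $(-A,\alpha+\pi/2)$. This defines the regular solution for $\kappa<0$, and reduces the statements of this section to $\kappa\ge0$. Eigenfunctions are real multiples of the regular solution.

For real $\lambda$, let $\vartheta(x,\lambda)$ be the continuous argument of $z$ with $\vartheta(0,\lambda)=\beta_\kappa$, where $\beta_\kappa=0$ for $\kappa\ge0$ and $\beta_\kappa=\pi/2$ for $\kappa<0$. Then $\vartheta'=\lambda+\Im(Ae^{-2i\vartheta})$. A variation $(\dot\lambda,\dot u)$ gives
\[
|z(x)|^2\dot\vartheta(x)=\int_0^x\bigl(\dot\lambda|z|^2-\Im(\bar{\dot u}z^2)\bigr).
\]
Hence $\vartheta(1,\cdot)$ is an increasing diffeomorphism of $\R$. We label the eigenvalues $\lambda_n[A]$, $n\in\Z$, by $\vartheta(1,\lambda_n[A])=\alpha+n\pi$. They are analytic in $(u,\alpha)\in L^1\times\R$. If $z_n$ is the eigenfunction of norm one in $L^2$, then
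\begin{equation}\label{eq:grad}
d\lambda_n[A]f=\Im\int\bar f z_n^2 .
\end{equation}

For $u=0$ and $\lambda\neq0$, the regular solution is a real multiple of $\zeta_\kappa(\lambda x)$, where
\[
\zeta_k(t)=\sqrt{\pi t/2}\,\bigl(J_{k-1/2}(t)+iJ_{k+1/2}(t)\bigr)\quad(k\ge0),\qquad \zeta_{-k}=i\zeta_k\quad(k\ge1).
\]
The classical Bessel asymptotics give $\lambda_n[\kappa/x]=\mu_{\kappa,n}+O(1/n)$, with
\begin{equation}\label{eq:mu}
\mu_{\kappa,n}=\alpha-\beta_\kappa+\Bigl(n+\sgn(n)\frac{|\kappa|}2\Bigr)\pi .
\end{equation}

\subsection{Analytic dependence}

For $L^2$ potentials the results of this subsection are essentially in \cite{Se}. We need them in the presence of an $L^1$ background.

Let $\kappa\ge0$ and identify $\C$ with $\R^2$. Multiplication by $i$ becomes a matrix $\mathsf J$. The map $z\mapsto u\bar z$ becomes $Q_u=\bigl(\begin{smallmatrix}u_1&u_2\\u_2&-u_1\end{smallmatrix}\bigr)$, which anticommutes with $\mathsf J$. In this form we may allow $u_1,u_2,\lambda,\alpha$ to be complex. Let $\hat z(x,\lambda;u)$ be the multiple of the regular solution that behaves like $\zeta_\kappa(\lambda x)$ at $x=0$.

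\begin{lemma}\label{lem:l2}
Let $\|u\|_1\le R$, $\|u+f\|_1\le R$ and $f\in L^2$. For every family of complex numbers $\xi_n$ with $|\xi_n-n\pi|\le R$, $|\Im\xi_n|\le1$ and $|\xi_n|\ge1$,
\[
\sup_{0<x\le1}\ \sum_n\bigl|\hat z(x,\xi_n;u+f)-\hat z(x,\xi_n;u)\bigr|^2\le C_{\kappa,R}\,\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Set $\rho(t)=\min(1,|t|)^\kappa$. Complete $\zeta_\kappa$, using Bessel functions of the second kind, to a fundamental matrix $\mathcal F(t)$ of determinant one. In the strip $|\Im t|\le1$ its columns are $O(\rho)$ and $O(1/\rho)$, and
\[
\mathcal F(t)=e^{(t-\kappa\pi/2)\mathsf J}+O(1/t)\qquad(|t|\ge1).
\]
So $P(x,y)=\mathcal F(\lambda x)\mathcal F(\lambda y)^{-1}$ satisfies $\|P(x,y)\|\le C\rho(\lambda x)/\rho(\lambda y)$ for $y\le x$. Variation of constants gives
\begin{equation}\label{eq:dyson}
\hat z(x,\lambda;u)=\sum_{m\ge0}\ \int_{x>x_1>\dots>x_m>0}P(x,x_1)Q_u(x_1)P(x_1,x_2)\cdots Q_u(x_m)\,\zeta_\kappa(\lambda x_m).
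\end{equation}
The weights $\rho$ telescope, so the $m$-th term is at most $C^{m+1}R^m/m!$.

The difference of the $m$-th terms for $u+f$ and $u$ is a sum of $m$ integrals, each containing one factor $Q_f(y)$. Freeze the other $m-1$ variables, so that $y$ runs through an interval $(y_-,y_+)$. Let $B$ be the product of the values of $|u|+|u+f|$ at the frozen points. The integrand is at most $C^mB|f(y)|$. For $|\lambda|y\ge1$ it depends on $y$ only through the factor
\[
\mathcal F(\lambda y)^{-1}Q_f(y)\mathcal F(\lambda y)=(-1)^\kappa Q_f(y)e^{2\lambda y\mathsf J}+O\bigl(|f(y)|/|\lambda y|\bigr),
\]
and the norms of the factors on its left and right have product at most $C^mB$. The integral in $y$ is therefore bounded by
\[
C^mB\left(\Bigl\|\int_{y_-}^{y_+}Q_f(y)e^{2\lambda y\mathsf J}dy\Bigr\|+\int\frac{|f(y)|}{1+|\lambda|y}\,dy\right).
\]
Along $\lambda=\xi_n$, both terms in parentheses have $\ell^2$ norm at most $C\|f\|_2$, uniformly in $y_\pm$. For the first, expand $e^{2(\xi_n-n\pi)y\mathsf J}$ in a power series and use Bessel's inequality. For the second, use Hilbert's inequality. By Minkowski's inequality, the difference of the $m$-th terms has $\ell^2$ norm at most $mC^m(2R)^{m-1}\|f\|_2/(m-1)!$. We sum over $m$.
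\end{proof}

For $u\in L^2$ we set $\Lambda_\kappa(u)=(\lambda_n[\kappa/x+u]-\lambda_n[\kappa/x])_{n\in\Z}$.

\begin{prop}\label{prop:an}
\begin{enumerate}[(i)]
\item The map
\[
(u,f,\alpha)\longmapsto\bigl(\lambda_n[\kappa/x+u+f]-\lambda_n[\kappa/x+u]\bigr)_{n\in\Z}
\]
is real-analytic from $L^1\times L^2\times\R$ to $\ell^2$.
\item For $u\in L^2$, the operator $d\Lambda_\kappa(u)$ is a compact perturbation of
\[
f\longmapsto\Bigl(\Im\int\bar f(x)\,\zeta_\kappa(\mu_{\kappa,n}x)^2dx\Bigr)_{n\in\Z}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix a real point $(u_0,f_0,\alpha_0)$. The nonzero eigenvalues are the nonzero roots of $\Delta(\lambda;u)=\hat z_2(1)\cos\alpha-\hat z_1(1)\sin\alpha$. By \eqref{eq:dyson}, $\Delta$ is Lipschitz in $u$ on bounded sets of $L^1$, uniformly for $|\Im\lambda|\le1$, $|\lambda|\ge1$. For $u\in L^2$, Lemma~\ref{lem:l2} shows that $\Delta(\lambda;u)-\Delta(\lambda;0)\to0$ as $\lambda\to\infty$ in this strip. By density, $\Delta$ is uniformly close to $\sin(\lambda-\kappa\pi/2-\alpha_0)$ for large $\lambda$ in the strip, for $\alpha$ near $\alpha_0$, and for $u$ in a complex $L^1$ neighborhood of the segments $[0,u_0]$ and $[0,u_0+f_0]$.

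Let $|n|$ be large, and take $\mu_{\kappa,n}$ at $\alpha_0$. By Rouch\'e's theorem $\Delta$ has exactly one zero $\xi_n(u)$ in the disc $|\lambda-\mu_{\kappa,n}|\le1$. It is analytic in $(u,\alpha)$ and, by continuity along the segments, it extends $\lambda_n$. The minimum modulus principle gives $|\Delta(\lambda;u)|\ge c|\lambda-\xi_n(u)|$ in the disc. Thus
\[
|\xi_n(u+f)-\xi_n(u)|\le c^{-1}\bigl|\Delta(\xi_n(u);u+f)-\Delta(\xi_n(u);u)\bigr| .
\]
By Lemma~\ref{lem:l2}, this sequence is bounded in $\ell^2$ on a complex neighborhood of $(u_0,f_0,\alpha_0)$. A locally bounded map into $\ell^2$ with analytic coordinates is analytic \cite[Appendix~A]{PT}.

(ii) By (i), $\lambda_n-\mu_{\kappa,n}$ is square summable. Since $\zeta_\kappa$ and $\zeta_\kappa'$ are bounded on $\R$, Lemma~\ref{lem:l2} shows that $\|\hat z(\cdot,\lambda_n;u)-\zeta_\kappa(\mu_{\kappa,n}\cdot)\|_2$ is square summable over large $|n|$. Moreover $\hat z$ is uniformly bounded and $\|\zeta_\kappa(\mu_{\kappa,n}\cdot)\|_2^2=1+O(\log|n|/|n|)$. Hence $\sum_n\|z_n^2-\zeta_\kappa(\mu_{\kappa,n}\cdot)^2\|_2^2<\infty$, and we conclude by \eqref{eq:grad}.
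\end{proof}

In the notation \eqref{eq:A}, the spectral map is
\begin{equation}\label{eq:S}
\mathcal S(v)=\bigl(\Lambda_{\kappa_1}(v+\kappa_1w),\ \Lambda_{\kappa_2}(v+\kappa_2w)\bigr).
\end{equation}
It is jointly analytic in $(\phi,v)$. Since $\lambda_n=\mu_{\kappa,n}+o(1)$, two spectra with the same $\kappa$ and $\alpha$ are equal as sets exactly when they are equal as labelled sequences.

\subsection{Squares of eigenfunctions}

The next lemma uses the Wronskian argument of \cite{PT,Se}. As $d\Lambda_\kappa(u)$ is bounded, the series $\sum a_nz_n^2$ converges in $L^2$ for every $a\in\ell^2$.

\begin{lemma}\label{lem:iso}
For $u\in L^2$, the map $a\mapsto\sum a_nz_n^2$ is injective on $\ell^2$, and its range lies in $\ker d\Lambda_\kappa(u)$.
\end{lemma}

\begin{proof}
Let $y$ be any solution of the differential equation with $\lambda=\lambda_m$. Gronwall's inequality gives $y=O(x^{-|\kappa|})$, while $z_n=O(x^{|\kappa|})$. From $(\Im\bar yz_n)'=(\lambda_n-\lambda_m)\Re\bar yz_n$ we get
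\[
\bigl(\Im(\bar z_mz_n)\,\Im(\bar yz_n)\bigr)'=(\lambda_n-\lambda_m)\Im(\bar z_m\bar y\,z_n^2).
\]
The product on the left vanishes at both endpoints. Hence $\Im\int\overline{z_my}\,z_n^2=0$ for $n\ne m$. For $n=m$ this integral equals the constant Wronskian $\Im(\bar yz_m)$. Taking $y=z_m$ gives the second assertion. Taking $y$ independent of $z_m$ over $\R$ gives the first.
\end{proof}

\section{The Fredholm property of the linearized problem}\label{sec:fred}

\subsection{Transformation operators}

For $j\ge0$, define on $L^2$
\[
(S_jf)(x)=f(x)-(4j+2)\left(x^{2j}\int_x^1\frac{\Re f(t)}{t^{2j+1}}\,dt+i\,x^{2j+1}\int_x^1\frac{\Im f(t)}{t^{2j+2}}\,dt\right).
\]
These are the transformation operators of Serier \cite{Se}, which originate in \cite{GR,RS}. They are bounded, and for real $\lambda$ they satisfy
\[
\Im\int\bar f\,\zeta_{j+1}(\lambda x)^2dx=-\Im\int\overline{S_jf}\,\zeta_j(\lambda x)^2dx
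\]
(see \cite{Se} or \cite[Section~5.3]{GGHN2}). With $M_\kappa=\varepsilon_\kappa S_0S_1\cdots S_{|\kappa|-1}$, it follows that
\begin{equation}\label{eq:red}
\Im\int\bar f\,\zeta_\kappa(\lambda x)^2dx=\Im\int\overline{M_\kappa f}\,e^{2i\lambda x}dx .
\end{equation}

Let $\Gamma_\kappa=\{\mu\in\R:\varepsilon_\kappa e^{2i\mu}=e^{2i\alpha}\}$. By \eqref{eq:mu}, the numbers $\mu_{\kappa,n}$ with $n\ne0$ are the points of this lattice, except for $|\kappa|+1$ of them. Let $D_\kappa f$ be the sequence of values of \eqref{eq:red} on $\Gamma_\kappa$. By Proposition~\ref{prop:an}(ii), up to a compact operator and a renumbering, $d\Lambda_\kappa(u)$ is $D_\kappa$ with $|\kappa|$ coordinates deleted.

Put $(Rg)(x)=e^{2i\alpha}\overline{g(1-x)}$. For $\mu\in\Gamma_\kappa$,
\[
2i\,\Im\int\bar g\,e^{2i\mu x}dx=\int\overline{(g-\varepsilon_\kappa Rg)}\,e^{2i\mu x}dx .
\]
The exponentials $e^{2i\mu x}$, $\mu\in\Gamma_\kappa$, form an orthonormal basis over $\C$. The functions with purely imaginary coefficients are those with $Rh=-\varepsilon_\kappa h$, and they correspond bijectively to their restrictions to $(0,\frac12)$. So, up to an isomorphism of the target, $D_\kappa f$ is the restriction of $(1-\varepsilon_\kappa R)M_\kappa f$ to $(0,\frac12)$.

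Let $f^0$ and $f^1$ be the restrictions of $f$ and $Rf$ to $(0,\frac12)$. The map $f\mapsto(f^0,f^1)$ is an isomorphism onto $L^2(0,\frac12)^2$. The operator $S_j-1$ is compact from $L^2$ to $L^2(\frac12,1)$. On $(0,\frac12)$, replacing the upper limit $1$ by $\frac12$ changes $S_j$ by an operator of finite rank. We make this replacement and keep the notation $M_\kappa$. Modulo compact operators, $D_\kappa$ becomes
\begin{equation}\label{eq:model}
(f^0,f^1)\longmapsto M_\kappa f^0-f^1 .
\end{equation}

Let $\mathsf D=x\,d/dx$ on $L^2(0,\frac12)$, with a Dirichlet condition at $\frac12$. By Hardy's inequality, $\mathsf D-s$ is invertible for $\Re s>-\frac12$, with inverse $g\mapsto-x^s\int_x^{1/2}t^{-s-1}g(t)\,dt$. For $\Re s<-\frac12$ it is injective and its range has codimension one. Consider a rational function $m$ with $m(\infty)\ne0,\infty$, with all its poles in $\Re s>-\frac12$ and with no zero on $\Re s=-\frac12$. Factoring $m$ shows that $m(\mathsf D)$ is Fredholm and
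\begin{equation}\label{eq:index}
\operatorname{ind}m(\mathsf D)=-\#\{\text{zeros of $m$ in }\Re s<-\tfrac12\}.
\end{equation}
Finally, $M_\kappa$ acts as $\varepsilon_\kappa b_{|\kappa|}(\mathsf D+1)$ on real parts and as $\varepsilon_\kappa b_{|\kappa|}(\mathsf D)$ on imaginary parts, where
\[
b_k(s)=\prod_{j=0}^{k-1}\frac{s+2j+1}{s-2j-1}.
\]

\subsection{The index}

\begin{prop}\label{prop:fred}
Let $u_\kappa\in L^2$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\kappa_1,\kappa_2$ have opposite parity, then $L=(d\Lambda_{\kappa_1}(u_{\kappa_1}),d\Lambda_{\kappa_2}(u_{\kappa_2}))$ is Fredholm of index zero. Moreover every $f\in\ker L$ can be written as
\begin{equation}\label{eq:kerrep}
f=\sum_na_nz_{\kappa_1,n}^2=-\sum_nc_nz_{\kappa_2,n}^2,\qquad a,c\in\ell^2 .
\end{equation}
\item If $1\le k<l$, then $(f,h)\mapsto\bigl(d\Lambda_\kappa(u_\kappa)(f+\kappa h)\bigr)_{\kappa=\pm k,\pm l}$ is Fredholm from $L^2\times L^2$ to $(\ell^2)^4$.
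\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:model} we must study $M_{\kappa_1}-M_{\kappa_2}$. Let $k\le l$ be the numbers $|\kappa_1|,|\kappa_2|$. Up to sign, this operator is $(b_k+b_l)(\mathsf D+1)$ on real parts and $(b_k+b_l)(\mathsf D)$ on imaginary parts. The function $b_k+b_l$ tends to $2$ at infinity and has $l$ zeros. Of these, $k$ are negative odd integers. The other $l-k$ satisfy $|b_l/b_k|=1$, so they lie on the imaginary axis. By \eqref{eq:index} the two indices are $-l$ and $-k$. Deleting $k+l$ coordinates raises the total index to zero.

If $(a,c)$ is orthogonal to $\Ran L$, the two series in \eqref{eq:kerrep} are equal. By Lemma~\ref{lem:iso} their common value lies in $\ker L$ and determines $(a,c)$. This gives an injection of $(\Ran L)^\perp$ into $\ker L$, which is onto because the index is zero.

(ii) We have $M_{-k}=-M_k$. The half-sum and the half-difference of the expressions \eqref{eq:model} for $\kappa=\pm k$ are $kM_kh^0-f^1$ and $M_kf^0-kh^1$, and likewise for $l$. So it suffices that $kM_k-lM_l$ and $M_k/k-M_l/l$ be Fredholm. On the lines $\Re s=\pm\frac12$, including infinity,
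\[
\max\bigl(|b_l/b_k|,|b_k/b_l|\bigr)\le\prod_{j=k}^{l-1}\frac{4j+3}{4j+1}<\prod_{j=k}^{l-1}\frac{j+1}{j}=\frac lk .
\]
Hence $kb_k\pm lb_l$ and $b_k/k\pm b_l/l$ do not vanish there.
\end{proof}

\section{An extension principle}\label{sec:ext}

In this section $\alpha$ is fixed. Step functions have finitely many steps.

\subsection{Concentration and averaging}

\begin{lemma}\label{lem:control}
Let $t_1,\dots,t_r>0$ be distinct and let $\epsilon>0$. For all sufficiently small $\psi_1,\dots,\psi_r\in\R$ there is $h\in L^1$ with $\|h\|_1<\epsilon$ such that, for every $a=1,\dots,r$, the time-one map of $z'=t_ah\bar z$ is $z\mapsto e^{-i\psi_a/2}z$.
\end{lemma}

\begin{proof}
The $r$ equations define a right-invariant control system on $SL_2(\R)^r$, generated by $X=(t_aQ_1)_a$ and $Y=(t_aQ_i)_a$. We have $[Q_1,[Q_1,Q_i]]=4Q_i$ and $[Q_i,[Q_i,Q_1]]=4Q_1$. So the Lie algebra generated by $X$ and $Y$ contains $(t_a^{2m+1}Q_1)_a$ and $(t_a^{2m+1}Q_i)_a$ for all $m\ge0$. By the Vandermonde determinant it contains $Q_1$ and $Q_i$ in each factor separately, and therefore equals $\mathfrak{sl}_2(\R)^r$. The Chow--Rashevskii theorem, in its topological form \cite[Chapter~2]{Mo}, states that in this situation the endpoints of the trajectories of length less than $\epsilon$ issued from the identity form a neighborhood of the identity.
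\end{proof}

\begin{lemma}\label{lem:conc}
Let $A^\nu=\kappa/x+u^\nu$ and $A=\kappa/x+u$, where $u^\nu\rightharpoonup u$ weakly in $L^1$.
\begin{enumerate}[(i)]
\item For every $n$, $\lambda_n[A^\nu]\to\lambda_n[A]$.
\item Let $\Psi$ be a real step function with compact support in $(0,1)$ and jumps $\psi_j\in(-1,1)$ at points $x_j$. Let $\|h_j\|_1<1$, and suppose that the time-one map of $z'=h_j\bar z$ is $z\mapsto e^{-i\psi_j/2}z$. Let $h^\nu$ be the sum of the functions $\nu h_j(\nu\,\cdot)$, translated to intervals of length $1/\nu$ having $x_j$ as an endpoint. Then $\lambda_n[A^\nu+h^\nu]\to\lambda_n[e^{i\Psi}A]$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\vartheta(1,\cdot)$ is strictly increasing, it suffices to prove that $\vartheta(1,\lambda)$ converges for each real $\lambda$. The sequence $u^\nu$ is uniformly integrable. Hence the solutions of \eqref{eq:volt} are bounded and equicontinuous, and they converge uniformly to the solution for $u$. This proves (i).

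In (ii), the same argument applies between the bumps. On the $j$-th bump the $L^1$ norm of $A^\nu$ tends to zero, so the transfer matrix tends to the rotation by $-\psi_j/2$. The change of $\vartheta$ across the bump is at most $1+o(1)$ in modulus, so it tends to $-\psi_j/2$ itself. Thus the limit $z$ satisfies the equation with coefficient $A$ away from the $x_j$, and its argument jumps by $-\psi_j/2$ at $x_j$. Consequently $e^{i\Psi/2}z$ is the regular solution with coefficient $e^{i\Psi}A$. It has the same argument as $z$ at $x=1$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $I$ be a compact interval, $\eta>0$, and let $G$ be a real-analytic function on a convex open subset $U$ of $L^1(I;\C)$. Assume that $U$ contains the closed convex hull of
\[
\mathcal R=\{e^{i\Psi}-1:\ \Psi\text{ a real step function},\ |\Psi|\le\eta\},
\]
and that $G$ vanishes at every weak limit of a sequence in $\mathcal R$. Then $G=0$ on $U$.
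\end{lemma}

\begin{proof}
The convex hull $\mathcal C$ of the arc $\{e^{i\psi}-1:|\psi|\le\eta\}$ has nonempty interior in $\C$. By rapid oscillation, every step function with values in $\mathcal C$ is a weak limit of elements of $\mathcal R$. So $G$ vanishes on an open subset of the space of complex step functions attached to any given partition. By analyticity it vanishes at all such functions in $U$. Step functions are dense.
\end{proof}

\subsection{Separating the angular momenta}

Fix $\phi$ and $v$, a finite set $K\subset\Z$, and a compact interval $I\subset(0,1)$. Let $A_\kappa$ be given by \eqref{eq:A}. Consider the Banach space
\[
\mathcal P=L^\infty(I;\R)^K\times L^1(I;\C)^K
\]
with the maximum norm. Functions on $I$ are extended by zero. For $\gamma=(\Psi,g)\in\mathcal P$ and $\delta\in L^2$, put
\[
\lambda_{\kappa,n}(\gamma;\delta)=\lambda_n\bigl[e^{i\Psi_\kappa}(A_\kappa+g_\kappa+\delta)\bigr].
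\]
We say that $\gamma^\nu$ \emph{converges spectrally} to $\gamma$ if $\lambda_{\kappa,n}(\gamma^\nu;\delta^\nu)\to\lambda_{\kappa,n}(\gamma;\delta)$ for all $\kappa\in K$ and $n\in\Z$, whenever $\delta^\nu\rightharpoonup\delta$ weakly in $L^2$.

If $\Psi_\kappa=\Psi_*$ does not depend on $\kappa$, we set $\gamma^\sharp=\bigl(0,(e^{i\Psi_*}(A_\kappa+g_\kappa)-A_\kappa)_\kappa\bigr)$. Then
\begin{equation}\label{eq:sharp}
\lambda_{\kappa,n}(\gamma;\delta)=\lambda_{\kappa,n}(\gamma^\sharp;e^{i\Psi_*}\delta).
\end{equation}

\begin{prop}[Extension principle]\label{prop:ext}
Let $\mathcal Z$ be the zero set of a real-analytic function $\Theta$ on an open ball $\mathcal B\subset\mathcal P$ centered at $0$. Assume:
\begin{enumerate}
\item[\rm(Z1)] $(0,g)\in\mathcal Z$ whenever $g_\kappa=g_*$ is independent of $\kappa$ and small in $L^2(I)$;
\item[\rm(Z2)] if $\gamma^\nu\in\mathcal Z$ converges spectrally to $\gamma\in\mathcal B$, then $\gamma\in\mathcal Z$;
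\item[\rm(Z3)] if $\gamma\in\mathcal Z$ is small and $\Psi_\kappa$ is independent of $\kappa$, then $\gamma^\sharp\in\mathcal Z$.
\end{enumerate}
Then $\mathcal Z$ contains every $(\Psi,g)\in\mathcal B$ such that the $\Psi_\kappa$ are step functions and $g_\kappa=g'+\kappa g''$ with $g',g''\in L^1(I)$.
\end{prop}

\begin{proof}
Let $\mathcal E_1$ be the space of families $g_\kappa=g'$, and $\mathcal E_2$ the space of families $g_\kappa=g'+\kappa g''$, with $g',g''\in L^1(I)$. By (Z1), analyticity and density, $\Theta(0,g)=0$ whenever $g\in\mathcal E_1$ and $(0,g)\in\mathcal B$.

\medskip\noindent
\emph{Step 1: common rotations.} Fix such a $g$ and a partition of $I$. Let $\Psi_*$ be a small step function attached to this partition. Apply Lemma~\ref{lem:control}, with $r=1$ and $t_1=1$, to each jump of $\Psi_*$. Form $h^\nu$ as in Lemma~\ref{lem:conc}(ii), with the bumps placed inside $I$. If $\Psi_*$ is small enough, the points $(0,(g_\kappa+h^\nu)_\kappa)$ lie in $\mathcal B$, and hence in $\mathcal Z$. They converge spectrally to $(\Psi,g)$, where $\Psi_\kappa=\Psi_*$. By (Z2), $\Theta(\Psi,g)=0$. The required smallness depends on the partition, but analyticity in the values of $\Psi_*$ removes it. So $\Theta(\Psi,g)=0$ for all $(\Psi,g)\in\mathcal B$ with $g\in\mathcal E_1$ and $\Psi_\kappa=\Psi_*$ a step function.

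\medskip\noindent
\emph{Step 2: perturbations proportional to $\kappa$.} For such a point, with $g_\kappa=g_*$,
\[
\gamma^\sharp=\bigl(0,\,(g'+\kappa(e^{i\Psi_*}-1)W)_\kappa\bigr),\qquad g'=e^{i\Psi_*}(v+g_*)-v .
\]
Any small $g'\in L^1(I)$ is obtained from a small $g_*$. By (Z3) there is $\eta>0$ such that, for every fixed small $g'$, the function
\[
G(s)=\Theta\bigl(0,(g'+\kappa sW)_\kappa\bigr)
\]
vanishes on the set $\mathcal R$ of Lemma~\ref{lem:avg}. By Lemma~\ref{lem:conc}(i) and (Z2), it also vanishes at weak limits of elements of $\mathcal R$. Hence $G=0$ near $0$. As $W$ and $1/W$ are bounded on $I$, we get $\Theta(0,g)=0$ for all small $g\in\mathcal E_2$. By analyticity this holds whenever $g\in\mathcal E_2$ and $(0,g)\in\mathcal B$.

\medskip\noindent
\emph{Step 3: independent rotations.} Choose $t_*$ so that the distinct numbers $t_\kappa=t_*+\kappa$, $\kappa\in K$, are positive. Fix $g\in\mathcal E_2$ with $(0,g)\in\mathcal B$, and a partition of $I$. Let the $\Psi_\kappa$ be arbitrary small step functions attached to it. At each node, Lemma~\ref{lem:control} provides one function $h_j$ such that $t_\kappa h_j$ realizes the jump of $\Psi_\kappa$ for all $\kappa\in K$ at once. The family $(g_\kappa+t_\kappa h^\nu)_\kappa$ belongs to $\mathcal E_2$. By Step~2, the points $(0,(g_\kappa+t_\kappa h^\nu)_\kappa)$ therefore lie in $\mathcal Z$. They converge spectrally to $(\Psi,g)$. We conclude by (Z2) and analyticity, as in Step~1.
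\end{proof}

The principle will be applied by means of the map
\begin{equation}\label{eq:F}
F(\gamma,\delta)=\bigl(\lambda_{\kappa,n}(\gamma;\delta)-\lambda_{\kappa,n}(\gamma;0)\bigr)_{\kappa\in\{\kappa_1,\kappa_2\},\,n\in\Z}.
\end{equation}
By Proposition~\ref{prop:an}(i), $F$ is real-analytic from $\mathcal P\times L^2$ to $\ell^2\times\ell^2$. Note that $F(0,\delta)=\mathcal S(v+\delta)-\mathcal S(v)$.

\section{Kernel of the Fr\'echet differential}\label{sec:ker}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The first assertion follows from Propositions~\ref{prop:an} and~\ref{prop:fred}. Fix $v$, and choose an operator $N$ of finite rank such that $d\mathcal S(v)+N$ is invertible. An operator $L$ close to $d\mathcal S(v)$ is singular exactly when
\begin{equation}\label{eq:det}
\det\bigl(1-N(L+N)^{-1}\bigr)=0 .
\end{equation}
So the critical set of $\mathcal S$ is closed, and is locally the zero set of an analytic function. By Lemma~\ref{lem:negl}(ii), it suffices to show that its interior is empty.

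Suppose that $d\mathcal S$ is singular in a neighborhood of $v$. Since $\ker d\mathcal S(v)$ is finite-dimensional, we can choose $I$ so large that no nonzero element of this kernel vanishes on $I$. Take $K=\{\kappa_1,\kappa_2\}$ and $L(\gamma)=\partial_\delta F(\gamma,0)$. Let $\Theta(\gamma)$ be the determinant \eqref{eq:det} for $L=L(\gamma)$. We choose $\mathcal B$ so small that $(L(\gamma)+N)^{-1}$ is bounded on $\mathcal B$, and $\partial_\delta^2F$ is bounded for $\gamma\in\mathcal B$ and small $\delta$.

Condition (Z1) is our assumption, and (Z3) follows from \eqref{eq:sharp}. To check (Z2), let $f^\nu\in\ker L(\gamma^\nu)$ be unit vectors. From
\begin{equation}\label{eq:fix}
f^\nu=(L(\gamma^\nu)+N)^{-1}Nf^\nu
\end{equation}
we see that $\|Nf^\nu\|$ is bounded below. So a subsequence converges weakly to some $f\neq0$. We have $\|F(\gamma^\nu,sf^\nu)\|\le Cs^2$ for small real $s$, uniformly in $\nu$. By spectral convergence, every coordinate of $F(\gamma,sf)$ is $O(s^2)$. Thus $L(\gamma)f=0$.

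Since $K$ has two elements, every family $(g_\kappa)$ is of the form $g'+\kappa g''$. Proposition~\ref{prop:ext} therefore applies, for small real $s$, to the point $\gamma_s$ given by
\[
\Psi_{\kappa_1}=s1_I,\qquad g_{\kappa_1}=(e^{-is1_I}-1)A_{\kappa_1},\qquad \Psi_{\kappa_2}=0,\qquad g_{\kappa_2}=0 .
\]
The two coefficients entering $F(\gamma_s,\delta)$ are $A_{\kappa_1}+e^{is1_I}\delta$ and $A_{\kappa_2}+\delta$. Hence there are unit vectors $f_s$ such that
\[
\Im\int e^{-is1_I}\bar f_s\,z_{\kappa_1,n}^2=0,\qquad \Im\int\bar f_s\,z_{\kappa_2,n}^2=0\qquad(n\in\Z),
\]
where the eigenfunctions are those of $v$. By \eqref{eq:fix}, along a sequence of nonzero $s\to0$, the $f_s$ converge in norm to a unit vector $f\in\ker d\mathcal S(v)$. Write $f$ as in \eqref{eq:kerrep}, multiply the equations above by $a_n$ and $c_n$, and add them. This gives
\[
\Im\int(e^{-is1_I}-1)\bar f_sf=0 .
\]
Dividing by $s$ and passing to the limit, we find $\int_I|f|^2=0$. This contradicts the choice of $I$.
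\end{proof}

\noindent
The last computation is the positivity of a crossing form, familiar from the theory of the Maslov index \cite{RoSa}.

\section{Global uniqueness}\label{sec:global}

Let $\Omega$ be the open set where $d\mathcal S$ is invertible. Suppose that $v,\tilde v\in\Omega$ and $\mathcal S(v)=\mathcal S(\tilde v)$. Near $v$ there is then a unique analytic map $\tau$ with $\tau(v)=\tilde v$ and $\mathcal S\circ\tau=\mathcal S$. The main point is that a nontrivial $\tau$ cannot preserve any further eigenvalue.

\begin{prop}\label{prop:tau}
Assume that $v\ne0$, and let $\kappa,\kappa'\notin\{\kappa_1,\kappa_2\}$ and $n,m\in\Z$. If
\begin{equation}\label{eq:pres}
\lambda_m[\kappa'W+\tau(v')]=\lambda_n[\kappa W+v']
\end{equation}
for all $v'$ near $v$, then $\tilde v=v$.
\end{prop}

\begin{proof}
Let $K=\{\kappa_1,\kappa_2,\kappa,\kappa'\}$, let $I\subset(0,1)$ be any compact interval, and put $\delta_0=\tilde v-v$. We have $F(0,\delta_0)=0$, and $\partial_\delta F(0,\delta_0)=d\mathcal S(\tilde v)$ is invertible. By the implicit function theorem there are a ball $\mathcal B$ and a closed ball $\mathcal D\subset L^2$ centered at $\delta_0$ with the following property. For $\gamma\in\mathcal B$, the equation $F(\gamma,\delta)=0$ has exactly one solution $\delta(\gamma)$ in $\mathcal D$, and this solution is analytic in $\gamma$. Set
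\[
\Theta(\gamma)=\lambda_{\kappa',m}(\gamma;\delta(\gamma))-\lambda_{\kappa,n}(\gamma;0).
\]

We check the hypotheses of Proposition~\ref{prop:ext}. In the situation of (Z1), uniqueness gives $\delta(\gamma)=\tau(v+g_*)-v-g_*$, so $\Theta(\gamma)=0$ by \eqref{eq:pres}. In the situation of (Z2), a subsequence of $\delta(\gamma^\nu)$ converges weakly to some $\delta\in\mathcal D$. Spectral convergence gives $F(\gamma,\delta)=0$. Hence $\delta=\delta(\gamma)$, and $\Theta(\gamma)=0$ by spectral convergence again. In the situation of (Z3), uniqueness and \eqref{eq:sharp} give $\delta(\gamma^\sharp)=e^{i\Psi_*}\delta(\gamma)$, so $\Theta(\gamma^\sharp)=\Theta(\gamma)$.

We may thus take $g=0$, let $\Psi_\kappa=\Psi$ be any small step function, and set the other components of $\gamma$ equal to zero. The operators for $\kappa_1$ and $\kappa_2$ are then unperturbed, so $\delta(\gamma)=\delta_0$.

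\medskip\noindent
\emph{The case $\kappa'=\kappa$.} With $A=\kappa W+v$ and $\widetilde A=\kappa W+\tilde v$, we have obtained $\lambda_m[e^{i\Psi}\widetilde A]=\lambda_n[e^{i\Psi}A]$ for all small step functions $\Psi$ on $I$. By Lemma~\ref{lem:conc}(i), the function
\[
s\longmapsto\lambda_m[(1+s)\widetilde A]-\lambda_n[(1+s)A]
\]
vanishes at weak limits of such $e^{i\Psi}-1$. Its restriction to the complex step functions attached to a given partition of $I$ is analytic. As in the proof of Lemma~\ref{lem:avg}, this restriction vanishes on an open set, hence identically. Let $z$ and $\tilde z$ be the normalized eigenfunctions for $\lambda_n[A]$ and $\lambda_m[\widetilde A]$. Differentiating at $s=0$ with \eqref{eq:grad}, we find
\begin{equation}\label{eq:key}
\overline{A}\,z^2=\overline{\widetilde A}\,\tilde z^2
\end{equation}
almost everywhere on $I$. Since $I$ is arbitrary, this holds on $(0,1)$.

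Now $(|z|^2)'=2\Re(\overline Az^2)$, and likewise for $\tilde z$. Both functions have norm one, so $|z|=|\tilde z|$. The two eigenvalues are equal to the same number $\lambda$, and
\[
\frac{z'}{z}=i\lambda+\frac{A\bar z^2}{|z|^2}=\frac{\tilde z'}{\tilde z}.
\]
Thus $\tilde z/z$ is a constant of modulus one. The boundary condition shows that it is real, so $\tilde z^2=z^2$. As $z$ does not vanish, \eqref{eq:key} gives $\widetilde A=A$, that is, $\tilde v=v$.

\medskip\noindent
\emph{The case $\kappa'\neq\kappa$.} Now $\lambda_n[e^{i\Psi}A]$ is independent of $\Psi$, and the same argument gives $\overline Az^2=0$. Hence $\kappa W+v=0$. This is impossible, because $v\ne0$ and $W\notin L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:diff}, the complement of $\Omega$ is negligible. So is the set of $v\in\Omega$ for which $\mathcal S(v)$ is a critical value. Indeed, $\Omega$ is covered by countably many open sets $U$ on which $\mathcal S$ is a diffeomorphism, and such points of $U$ are the critical values of the Fredholm map $(\mathcal S|_U)^{-1}\circ\mathcal S$. We put these two sets, and the point $0$, into $\mathcal N$.

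It remains to consider the pairs $(v,\tilde v)\in\Omega\times\Omega$ with $\mathcal S(v)=\mathcal S(\tilde v)$, $v\ne\tilde v$ and $v\neq0$. By separability they are covered by the graphs of countably many maps $\tau$ as above, each defined on an open set on which $\tau(v)\ne v$ and $v\ne0$. For each $\tau$ and each $(\kappa,\kappa',n,m)$, the difference of the two sides of \eqref{eq:pres} is an analytic function of $v'$. By Proposition~\ref{prop:tau} its zero set has empty interior, so it is negligible. Adding these countably many sets to $\mathcal N$ completes the proof.
\end{proof}

\begin{rem}\label{rem:param}
Both theorems also hold with $\phi$ as a parameter: the exceptional pairs $(\phi,v)$ form a negligible subset of the product space. To see this, apply the covering arguments to the analytic Fredholm map $(\phi,v)\mapsto(\phi,\mathcal S(v))$. The determinant \eqref{eq:det} and the two sides of \eqref{eq:pres} are jointly analytic in $\phi$ and the potential. The corresponding zero sets have empty interior, since this is true for each fixed $\phi$.
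\end{rem}

\begin{rem}\label{rem:exc}
Exceptional potentials do exist. Take $\theta=0$, $\phi=0$, $\kappa<0$ and a constant $c\ne0$. The operator $H_\kappa(0,(p,0))$ anticommutes with $\sigma_3=\operatorname{diag}(1,-1)$. It is injective, because its regular solution at $\lambda=0$ is $(0,Z_2)$ with $Z_2(1)\ne0$. Hence the eigenvalues of $H_\kappa(0,(p,c))=H_\kappa(0,(p,0))-c\sigma_3$ are the numbers $\pm\sqrt{\mu^2+c^2}$, where $\mu$ runs through the positive eigenvalues for $c=0$. So $(p,c)$ and $(p,-c)$ are isospectral for all negative $\kappa$.
\end{rem}

\section{Recovering the electrostatic potential}\label{sec:el}

\begin{prop}\label{prop:phi}
Let $1\le k<l$. The pairs $(\phi,v)$ that have the same spectra for $\kappa=\pm k,\pm l$ as some $(\tilde\phi,\tilde v)$ with $\tilde\phi\ne\phi$ form a negligible set.
\end{prop}

\begin{proof}
Let $X$ be the space of pairs $\mathsf x=(\phi,v)$, and let $Y=L^2\times L^2$ have points $\mathsf y=(\tilde v,\tilde w)$. Define an analytic map $G=(G_1,G_2):X\times Y\to(\ell^2)^4\times L^2((0,1);\R)$ by
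\begin{align*}
G_1(\mathsf x,\mathsf y)&=\bigl(\Lambda_\kappa(\tilde v+\kappa\tilde w)-\Lambda_\kappa(v+\kappa w)\bigr)_{\kappa=\pm k,\pm l},\\
G_2(\mathsf y)(x)&=\int_0^x\bigl(|1+t\tilde w(t)|^2-1\bigr)\,dt .
\end{align*}
In $G_1$, both $w$ and the angle $\alpha$ are those of $\phi$.

Consider an isospectral pair with $\tilde\phi\ne\phi$. By \eqref{eq:mu}, the two angles agree modulo $\pi$, so they define the same boundary condition. Therefore $G(\mathsf x,\mathsf y)=0$ with $\tilde w=(e^{2i\widetilde\Phi}-1)/x$. By separability, it suffices to show that the zeros of $G$ near this point project to a negligible subset of $X$.

Let $L$ and $\widetilde L$ be the Fredholm operators of Proposition~\ref{prop:fred}(ii) at $(v,w)$ and at $(\tilde v,\tilde w)$. Their difference is compact by Proposition~\ref{prop:an}(ii). The operator $T=\partial_{\mathsf y}G=(\widetilde L,dG_2)$ has closed range and a kernel of finite dimension $d$. We claim that
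\[
X_0=\{\xi\in X:\ \partial_{\mathsf x}G\,\xi\in\Ran T\}
\]
has infinite codimension.

Suppose not. The continuous function $\Phi-\widetilde\Phi$ vanishes at $0$ but not identically. So there is a compact interval $I\subset(0,1)$ on which $|\sin2(\Phi-\widetilde\Phi)|\ge c>0$. The real functions $\psi\in C_c^\infty(I)$ with $(\psi',0)\in X_0$ form a space of infinite dimension. Choose in it a sequence $\psi_\nu$ that is orthonormal in $L^2$.

The variation $\xi_\nu=(\psi_\nu',0)$ does not change $\alpha$ or $v$. It changes $w$ by $h_\nu=2i\psi_\nu W$, which tends weakly to zero. Thus $\partial_{\mathsf x}G\,\xi_\nu=(-L(0,h_\nu),0)$. Let $\eta_\nu\perp\ker T$ solve $T\eta_\nu=(L(0,h_\nu),0)$. Then $\eta_\nu\rightharpoonup0$, and
\[
\widetilde L\bigl(\eta_\nu-(0,h_\nu)\bigr)=(L-\widetilde L)(0,h_\nu)\longrightarrow0 .
\]
Since $\widetilde L$ is Fredholm, $\eta_\nu-(0,h_\nu)\to0$ in norm. The equation $dG_2\,\eta_\nu=0$ says that the second component $\tilde h_\nu$ of $\eta_\nu$ satisfies $\Re(e^{-2i\widetilde\Phi}\tilde h_\nu)=0$. Hence
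\[
\Re\bigl(xe^{-2i\widetilde\Phi}h_\nu\bigr)=-2\psi_\nu\sin2(\Phi-\widetilde\Phi)
\]
tends to zero in $L^2$. This is impossible, and the claim is proved.

Choose $E\subset X$ of dimension $d+1$ with $E\cap X_0=\{0\}$. Let $\Pi$ be the orthogonal projection onto the closed space $\Ran T\oplus\partial_{\mathsf x}G(E)$. Near our point $\Pi G$ is a submersion, so its zero set is a Hilbert manifold containing the zeros of $G$. At that point, the projection of this manifold to $X$ has a differential with kernel of dimension $d$ and cokernel of dimension $d+1$. It is thus locally a Fredholm map of index $-1$, all of whose values are critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:electro}]
Let $\mathcal N$ be the union of the set of Proposition~\ref{prop:phi} and the exceptional sets of Remark~\ref{rem:param} for the pair $(k,-k)$. In (i), Proposition~\ref{prop:phi} gives $\widetilde\phi=\phi$. Theorem~\ref{thm:main}, with $\kappa=\kappa'=l$, then gives $\widetilde V=V$.

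In (ii), the map $(\phi,v)\mapsto(\phi,\mathcal S(v))$ is a local diffeomorphism at our point. So for every $\tilde\phi$ near $\phi$ with $\int\tilde\phi=\int\phi$ there is a $\tilde v$ with the same value of $\mathcal S$. The angle $\alpha$ is unchanged, and therefore the two spectra are the same.
\end{proof}

\appendix

\section{Negligible sets}

Countable unions of negligible sets are negligible, and the notion is invariant under diffeomorphisms. The first part of the next lemma is a form of the Sard--Smale theorem \cite{Sm}.

\begin{lemma}\label{lem:negl}
Let $X$ be a separable real Hilbert space.
\begin{enumerate}[(i)]
\item A negligible set is null for every nondegenerate Gaussian measure on $X$. Its intersection with a Fr\'echet space $E$, continuously and densely embedded in $X$, is meagre in $E$.
\item If the zero set of a real-analytic function on an open subset of $X$ has empty interior, then it is negligible.
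\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G$ be a smooth Fredholm map into $X$, and let $E$ be a dense subspace. Fredholm maps are locally proper \cite{Sm}. So each point has a closed neighborhood $U$ on which $G$ is proper, and near which $\Ran dG+E_0=X$ for some finite-dimensional $E_0\subset E$. The set $N$ of critical values of $G$ coming from $U$ is closed. For each $\mathsf x\in X$, the set $G^{-1}(\mathsf x+E_0)$ is a finite-dimensional manifold near $U$. Critical points of $G$ on it are critical for the restricted map into $\mathsf x+E_0$. By Sard's theorem, $N\cap(\mathsf x+E_0)$ is Lebesgue null.

If $E$ is a Fr\'echet space, it follows that $N\cap E$ is closed in $E$ with empty interior. For a Gaussian measure, take $E_0$ spanned by finitely many eigenvectors of the covariance and apply Fubini's theorem. Countably many sets $U$ cover the domain of $G$.

(ii) At each zero, the function $f$ vanishes to finite order. So this zero lies in one of the countably many hypersurfaces $\{\partial^\beta f=0,\ d\partial^\beta f\ne0\}$, the derivatives being taken along a fixed orthonormal basis. The inclusion of a hypersurface is Fredholm of index $-1$.
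\end{proof}

\section{Physical interpretation and open problems}\label{app:phys}

A spherically symmetric Dirac operator on the unit ball of $\R^3$ is a direct sum of operators \eqref{eq:H} with $\kappa\in\Z\setminus\{0\}$; see \cite[Section~4.6]{Th} and \cite[Appendix~A]{GGHN2}. Up to signs, $q$ is the sum of the mass and the scalar potential, and $p$ is the anomalous magnetic term. The total angular momentum is $j=|\kappa|-\frac12$, and the sign of $\kappa$ distinguishes the two parities. For a single $\kappa$, the gauge transformation \eqref{eq:A} turns $\phi$ into a change of $V$ and of the boundary angle, so $\phi$ cannot be recovered. Theorem~\ref{thm:electro} shows, for instance, that the levels with $j=\frac12$ and $j=\frac32$ in the MIT bag determine almost every triple $(\phi,p,q)$.

\medskip\noindent
Three questions are not addressed here. The first is whether the additional eigenvalue in Theorem~\ref{thm:main} is needed on an open set of potentials. The second concerns pairs of equal parity, for which the symbol $b_k-b_l$ vanishes at infinity and the Fredholm argument of Section~\ref{sec:fred} breaks down. The third is the case of noninteger $\kappa$, which occurs on the disk and requires a substitute for \eqref{eq:red}.

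\end{document}
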